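\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{step}[1][]{\medskip\emph{Step #1.}}{\medskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pre}{E_{\mathrm{pre}}}
\newcommand{\tD}{\widetilde{\Delta}}

\title{Earthquakes and the symplectic double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Asaka, Ishibashi, and Kano defined earthquakes along the points of the cluster complex of a cluster $\X$-variety, and they proved an analog of Thurston's earthquake theorem in finite type. We show that the earthquake theorem holds for a mutation class if and only if its cluster complex is dense in the tropical space. In particular, it holds in all affine types and in the elliptic types $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, and it fails for every class of infinite mutation type. We also give a class for which no equivariant extension of the earthquake map can be a homeomorphism. The proofs compare two positive real points by means of length functions whose differences give the canonical pairing on the symplectic double.
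\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Previous work on earthquakes}

Thurston's earthquake theorem says that any two points of the Teichm\"uller space of a closed surface are related by a left earthquake along a unique measured lamination~\cite{Th86,K83}. Thus a choice of base point identifies the space of measured laminations with Teichm\"uller space. Kerckhoff proved that earthquakes and the lengths of laminations are real analytic~\cite{K85}, and Bonsante, Krasnov, and Schlenker extended the theorem to surfaces with geodesic boundary~\cite{BKS}.

Fock and Goncharov associated to any mutation class of seeds a manifold $\X^+$ of positive real points and a space $\X_L$ of real tropical points~\cite{ensembles}. These generalize the Teichm\"uller and lamination spaces, and they carry actions of the cluster modular group~$\Gamma$. Each seed $t$ provides logarithmic coordinates $x^t$ on $\X^+$ and tropical coordinates $q^t$ on~$\X_L$. The union $\Delta$ of the cones $C_t=\{q^t\geq0\}$ is the support of the cluster complex.

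In~\cite{AIK}, Asaka, Ishibashi, and Kano defined the \emph{pre-earthquake map}
\[
\pre:\X^+\times\Delta\rightarrow\X^+,\qquad x^t(\pre(x,q))=x^t(x)+q^t\quad\text{for $q\in C_t$}.
\]
It is modeled on the earthquake along a weighted system of arcs. In finite type one has $\Delta=\X_L$, and they proved that $\pre(x,\cdot)$ is a homeomorphism. They raised the problem of extending $\pre$ equivariantly to all of $\X_L$ for other mutation classes. The difficulty is that a point in the closure of $\Delta$ may be approached through infinitely many cones. The corresponding coordinate changes are compositions of more and more mutations, and in general there is no hyperbolic geometry with which to control them.

\subsection{The present work}

In this paper, we determine when the construction of~\cite{AIK} leads to an earthquake theorem.

\begin{definition}
A mutation class \emph{satisfies the earthquake theorem} if $\pre$ has a continuous extension $E:\X^+\times\overline{\Delta}\rightarrow\X^+$ such that $E(x,\cdot)$ is a homeomorphism from $\overline{\Delta}$ onto $\X^+$ for every~$x$.
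\end{definition}

\begin{theorem}
\label{thm:main}
A skew-symmetrizable mutation class satisfies the earthquake theorem if and only if $\Delta$ is dense in~$\X_L$. In this case the extension $E$ has the following properties.
\begin{enumerate}
\item It is $\Gamma$-equivariant.
\item For each $q\in\X_L$, the maps $E(\cdot,\tau q)$ with $\tau\geq0$ belong to a flow of real analytic Poisson diffeomorphisms of~$\X^+$.
\item In the coordinates of any seed, $E(x,q)-q$ is bounded as a function of~$q$. Hence $E(x,\cdot)$ extends, by the identity on the sphere at infinity, to a homeomorphism onto the tropical compactification of~$\X^+$ defined in~\cite{infinity}.
\end{enumerate}
\end{theorem}

The density of $\Delta$ has been studied by several authors~\cite{RS,Yur,PY}. Combining their results with Theorem~\ref{thm:main}, we obtain the following.

\begin{corollary}
\label{cor:classification}
The earthquake theorem holds for every class of affine type and fails for every class of infinite mutation type. Let $Q$ be a connected quiver which is not mutation equivalent to $X_6$ or~$X_7$. Then the class of $Q$ satisfies the earthquake theorem if and only if $Q$ has finite mutation type, is not a Kronecker quiver with three or more arrows, and does not come from a closed surface with exactly one puncture.
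\end{corollary}

For classes coming from surfaces, results of this kind are available from hyperbolic geometry. The corollary also covers the affine and elliptic types~$E$, which have no such model. The elliptic types include the classes of the Grassmannians $\mathrm{Gr}(4,8)$ and~$\mathrm{Gr}(3,9)$.

When $\Delta$ is not dense, one could hope to fill in the missing directions by some other rule. We will show that this is impossible in general.

\begin{theorem}
\label{thm:somos}
For the class of the Somos-4 quiver, there is no continuous $\Gamma$-equivariant map $E:\X^+\times\X_L\rightarrow\X^+$ such that $E(x,0)=x$ and $E(x,\cdot)$ is injective for every~$x$.
\end{theorem}

Our method is related to Allegretti's work on the symplectic double~\cite{All}. There, two hyperbolic structures on a surface and its mirror image are compared through the ratios $B_i=A_i^\circ/A_i$ of lambda lengths. The canonical function of a doubled arc is expressed by two $F$-polynomials, one from each side, whose dependence on the triangulation cancels. Two of our steps parallel this idea. First, we multiply an $F$-polynomial of a seed by one of the opposite seed to get a function that is independent of the seed. This bounds all coordinate changes simultaneously. Second, we prove the following statement about the space $\D^+$ of positive real points of the symplectic double.

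\begin{theorem}
\label{thm:double}
Suppose $\Delta$ is dense. If every $B$-coordinate of every seed is at least~$1$ at a point of~$\D^+$, then all of these coordinates equal~$1$ at that point.
\end{theorem}

This is an analog of Thurston's theorem that one hyperbolic structure cannot have all of its lengths at least as large as those of another~\cite{Th98}. We deduce from it that the coordinate changes, suitably normalized, form a normal family of analytic maps. This allows us to pass to the closure of~$\Delta$.

Our proof of injectivity adapts two classical tools: Kerckhoff's convexity of lengths along earthquakes~\cite{K83} and Wolpert's antisymmetry of twist derivatives~\cite{Wol}. The convexity of the logarithms of cluster variables has also been used by Ishibashi to find fixed points of finite subgroups of~$\Gamma$~\cite{Ish}.

Two questions are not settled here. We do not decide whether $\Delta$ is dense in type~$X_6$ or in the remaining non-skew-symmetric classes of finite mutation type. We also do not decide whether $\pre$ extends continuously to $\overline{\Delta}$ when $\Delta$ is not dense.

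\subsection{Organization}

Section~\ref{sec:background} collects the results on cluster varieties that we need. In Section~\ref{sec:lengths}, we realize earthquakes as Hamiltonian flows, relate their Hamiltonians to the symplectic double, and prove the basic bound. Section~\ref{sec:comparison} contains the proof of Theorem~\ref{thm:double} and the resulting uniform estimates. We prove Theorem~\ref{thm:main} in Section~\ref{sec:earthquake}. Finally, Section~\ref{sec:obstructions} treats the classes for which $\Delta$ is not dense and contains the proofs of Corollary~\ref{cor:classification} and Theorem~\ref{thm:somos}.

\section{Background on cluster varieties}
\label{sec:background}

\subsection{Positive real and tropical points}

Let $J=\{1,\dots,n\}$, and let $\eps=(\eps_{ij})$ be an integer matrix indexed by $J$ such that $(d_i\eps_{ij})$ is skew-symmetric for some positive integers~$d_i$. We use the inner product
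\[
\langle u,v\rangle=\sum_i d_iu_iv_i,
\]
for which $\eps$ is skew-adjoint. Norms, gradients, and adjoints are taken with respect to it. We write $[c]_+=\max(c,0)$.

Place $\eps$ at a vertex of the $n$-regular tree with edges labeled by~$J$. Matrix mutation assigns a matrix $\eps^s$ to every vertex~$s$, and we refer to the vertices as \emph{seeds}. Each seed gives a global chart $x^s:\X^+\rightarrow\R^n$, whose components are the logarithms of the cluster $X$-coordinates, and a global chart $q^s:\X_L\rightarrow\R^n$. Suppose $s$ and $s'$ are joined by an edge labeled~$k$. Omitting the superscript~$s$, we have
\begin{align}
x_k'&=-x_k, & x_i'&=x_i+[\eps_{ik}]_+x_k-\eps_{ik}\log(1+e^{x_k})\quad(i\neq k), \label{eq:xmut}\\
q_k'&=-q_k, & q_i'&=q_i+[\eps_{ik}]_+q_k-\eps_{ik}[q_k]_+\quad(i\neq k). \label{eq:qmut}
\end{align}
The transformation~\eqref{eq:xmut} preserves Lebesgue measure and the Poisson bracket $\{g,h\}=\langle\nabla g,\eps\nabla h\rangle$~\cite{ensembles}. An element of $\Gamma$ is given by a sequence of mutations and a relabeling which return $\eps$ to itself. The group $\Gamma$ preserves $\Delta$, and $\pre$ is equivariant by its definition.

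\subsection{$F$-polynomials}

We write $F^s_{i;t}$ and $\mathbf{g}^s_{i;t}$ for the $F$-polynomial and $\mathbf{g}$-vector of the $i$th cluster variable at~$t$, computed with initial seed $s$ and exchange matrix $b_{ij}=\eps^s_{ji}$. The following results were proved or conjectured in~\cite{FZIV}; see in particular Propositions~3.13 and~6.8 there. The conjectural parts were established in~\cite{GHKK}; see also~\cite{NZ}.

\begin{proposition}[\cite{FZIV,GHKK}]
\label{prop:facts}
\mbox{}
\begin{enumerate}
\item Each $F^s_{i;t}$ has nonnegative coefficients and constant term~$1$.
\item There is an integer matrix $C$, depending on $s$ and~$t$, such that
\[
x^t=Cx^s+\eps^t\bigl(\log F^s_{i;t}(e^{x^s})\bigr)_{i\in J}.
\]
Each row of $C$ is nonzero and is either nonnegative or nonpositive.
\item For fixed $s$, $t$, and~$k$, the $k$th entries of the vectors $\mathbf{g}^s_{i;t}$ are all nonnegative or all nonpositive.
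\item Let $s'$ be obtained from $s$ by mutation at~$k$, and write $g=\mathbf{g}^s_{i;t}$ and $g'=\mathbf{g}^{s'}_{i;t}$. Then the vectors $(g_j/d_j)$ and $(g_j'/d_j)$ are related by~\eqref{eq:qmut}, and
\[
(1+e^{x_k^s})^{-[-g_k]_+}F^s_{i;t}(e^{x^s})=(1+e^{-x_k^s})^{-[g_k]_+}F^{s'}_{i;t}(e^{x^{s'}}).
\]
\item For fixed $s$, the cones spanned by the $\mathbf{g}$-vectors of the seeds form a simplicial fan, and an $F$-polynomial is determined by its $\mathbf{g}$-vector.
\end{enumerate}
\end{proposition}

By parts 3 and~4, a point $q\in C_t$ satisfies $(d_jq^s_j)_j=\sum_id_iq_i^t\,\mathbf{g}^s_{i;t}$. Thus $\Delta$ is the support of the $\mathbf{g}$-vector fan, up to rescaling the coordinates.

\begin{definition}
For $q\in C_t$ and any seed $s$, we define a function on $\X^+$ by
\[
f_q^s=\sum_{i\in J}d_iq_i^t\log F^s_{i;t}(e^{x^s}).
\]
\end{definition}

By part~5, this depends only on $q\in\Delta$ and not on the cone containing it. By part~1, it is a nonnegative, convex, Lipschitz function of~$x^s$, and it tends to zero when all $x_j^s\rightarrow-\infty$. It vanishes if $q\in C_s$. Parts 3 and~4 give the rule
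\begin{equation}
\label{eq:fmut}
f_q^s-f_q^{s'}=d_k\bigl([q_k^s]_+x_k^s-q_k^s\log(1+e^{x_k^s})\bigr).
\end{equation}

We say that a seed $o$ has a \emph{reddening sequence} if there is a seed $t$ for which the matrix $C$ in part~2, with $s=o$, is nonpositive.

\begin{lemma}
\label{lem:red}
If $o$ has a reddening sequence, then $\{q^o\leq0\}\subseteq\Delta$. If $\Delta$ is dense, then every seed has a reddening sequence.
\end{lemma}

\begin{proof}
The tropical limit of part~2 shows that $q^t=Cq^o$ whenever $q^o\leq0$. This proves the first claim. If $\Delta$ is dense, then some $C_t$ contains a point with all $q^o_j<0$. Since $Cq^o\geq0$, no row of $C$ can be nonnegative, so $C$ is nonpositive.
\end{proof}

\section{Length functions and the symplectic double}
\label{sec:lengths}

\subsection{Earthquakes as Hamiltonian flows}

Let $J'$ be a second copy of $J$, with the same numbers $d_i$. We replace $\eps$ by the invertible matrix
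\[
\begin{pmatrix}\eps&1\\-1&0\end{pmatrix}
\]
indexed by $J\sqcup J'$, which we still call~$\eps$. The indices in $J'$ are \emph{frozen}, so we mutate only at indices in~$J$. Formulas \eqref{eq:xmut} and~\eqref{eq:qmut} now define spaces $\Y^+$ and $\Y_L$ of dimension~$2n$. They project to $\X^+$ and $\X_L$ by forgetting the frozen coordinates.

We write $\tD\subseteq\Y_L$ for the preimage of~$\Delta$, and we keep the notation $C_t$ and $f^s_q$ for the pulled-back cones and functions. The formula in Proposition~\ref{prop:facts}(2) holds for the enlarged matrix, with $F^s_{i;t}=1$ for $i\in J'$.

Put $a^s=(\eps^s)^{-1}x^s$. These functions are the logarithms of cluster $A$-coordinates~\cite{ensembles}. A mutation at $k$ changes only the $k$th of them, by the rule
\begin{equation}
\label{eq:amut}
a_k'=-a_k+\sum_j[-\eps_{kj}]_+a_j+\log(1+e^{x_k}).
\end{equation}
Note that $x_k=\sum_j\eps_{kj}a_j$ does not involve~$a_k$.

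\begin{lemma}
\label{lem:length}
For $q\in\tD$, the function
\[
\ell_q=\langle q^s,a^s\rangle+f_q^s
\]
on $\Y^+$ is independent of~$s$, and it is convex in every chart~$x^s$. If $q\in C_t$, then the Hamiltonian vector field $V_q=-\eps\nabla\ell_q$ is the constant vector field $q^t$ in the chart~$x^t$.
\end{lemma}

\begin{proof}
Using \eqref{eq:qmut}, \eqref{eq:amut}, and the identity $d_j\eps_{jk}=-d_k\eps_{kj}$, we find
\[
\langle q',a'\rangle-\langle q,a\rangle=d_k\bigl([q_k]_+x_k-q_k\log(1+e^{x_k})\bigr).
\]
By~\eqref{eq:fmut}, the function $\ell_q$ is independent of~$s$. In the chart $x^s$ it is the sum of a linear function and the convex function~$f_q^s$. If $q\in C_t$, then $\ell_q=\langle q^t,(\eps^t)^{-1}x^t\rangle$, so $\nabla\ell_q=-(\eps^t)^{-1}q^t$.
\end{proof}

We call $\ell_q$ the \emph{length} of~$q$, and we write $E_q^\tau$ for the flow of~$V_q$. The map $E_q^1$ covers $\pre$, which shows in particular that $\pre$ is well defined where the cones overlap.

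\subsection{Relation to the symplectic double}

The space $\D^+$ has positive coordinates $B_i$, $X_i$ ($i\in J$) for each seed~\cite{dilog,All}. The $X_i$ mutate as on~$\X^+$, and a mutation at $k$ replaces $B_k$ by
\[
B_k'=\frac{X_k\prod_jB_j^{[\eps_{kj}]_+}+\prod_jB_j^{[-\eps_{kj}]_+}}{(1+X_k)B_k}.
\]
Let $y,y^\circ\in\Y^+$ be two points with the same frozen coordinates $a_j$, and put
\[
X_i=e^{x_i(y)},\qquad B_i=e^{a_i(y^\circ)-a_i(y)}.
\]
By~\eqref{eq:amut}, these numbers obey the above rule, so they define a point of~$\D^+$. Every point of $\D^+$ arises in this way. For $q\in C_t$ we have
\begin{equation}
\label{eq:pairing}
\ell_q(y^\circ)-\ell_q(y)=\sum_{i\in J}d_iq_i^t\log B_i^t.
\end{equation}
By Lemma~\ref{lem:length}, the exponential of this quantity can be written in any other seed as a monomial in the $B_i$ times a ratio of $F$-polynomials. The numerator is evaluated at $\widehat{X}_i=X_i\prod_jB_j^{\eps_{ij}}$ and the denominator at~$X_i$. This is the formula of~\cite{All} for the canonical pairing with a system of doubled arcs.

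\subsection{The opposite seed}

Fix a base seed~$o$. We identify $\Y^+$ and $\Y_L$ with $\R^{2n}$ using its charts, and we omit the superscript~$o$ from now on.

The matrices $-\eps^s$ define the \emph{opposite} mutation class. The maps $x\mapsto-x$ and $q\mapsto-q$ intertwine \eqref{eq:xmut} and~\eqref{eq:qmut} with the corresponding rules for the opposite class. Let $F^{\circ\,t}_{i;o}$ denote the $F$-polynomials of the opposite class, and define
\[
\phi_i^t=\log F^{\circ\,t}_{i;o}(e^{-x^t})\quad(i\in J),\qquad \phi_i^t=0\quad(i\in J').
\]
These are nonnegative functions on~$\Y^+$. We put
\[
z^t=x-\eps\phi^t,\qquad \zeta^t=\eps^{-1}z^t=a-\phi^t.
\]

\begin{lemma}
\label{lem:chart}
We have $z^t=L_tx^t$ and $\zeta^t=(L_t^*)^{-1}a^t$ for a matrix $L_t$ of determinant~$\pm1$. If $q\in C_t$, then
\[
\ell_q=\langle q,\zeta^t\rangle,\qquad f_q=-\langle q,\phi^t\rangle,\qquad z^t\circ E_q^\tau=z^t+\tau q,
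\]
and each $\phi^t_i$ is nonincreasing along the flow~$E_q^\tau$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:facts}(2), applied to the opposite class, gives $x=L_tx^t+\eps\phi^t$ for some matrix~$L_t$. The Jacobian of the map $x^t\mapsto x$ tends to $L_t$ when all $x_j^t\rightarrow+\infty$. This map preserves volume and the Poisson bracket, so $\det L_t=\pm1$ and $L_t\eps^tL_t^*=\eps$. The formula for $\zeta^t$ follows.

For $q\in C_t$, the tropical limit of the same identity is $q=L_tq^t$. Hence $\langle q,\zeta^t\rangle=\langle q^t,a^t\rangle=\ell_q$, and the other two formulas follow from Lemma~\ref{lem:length}. Finally, $\phi_i^t$ is nonincreasing in each $x^t_j$ with $j\in J$, and it does not depend on the frozen coordinates.
\end{proof}

Thus $z^t$ is a linear reparametrization of the chart~$x^t$. The next result bounds its distance from the base chart independently of~$t$. Let $e_i$ denote the $i$th standard basis vector.

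\begin{proposition}
\label{prop:doubling}
Suppose $o$ has a reddening sequence. For $i\in J$, let $p\in\tD$ be the point with base coordinates $-e_i/d_i$. Then the function
\[
\Lambda_i=f_p^t+\phi_i^t
\]
is independent of~$t$. In particular, $\Lambda_i=f_p$ and $0\leq\phi_i^t\leq\Lambda_i$ for every~$t$.
\end{proposition}

\begin{proof}
The point $p$ lies in $\tD$ by Lemma~\ref{lem:red}. In the opposite class, the point $-p$ lies in the cone of~$o$, and its function $f^t_{-p}$, evaluated at $-x^t$, is~$\phi^t_i$. Therefore~\eqref{eq:fmut} gives, for a mutation at~$k$,
\begin{align*}
\phi_i^t-\phi_i^{t'}&=d_k\bigl(-[-p_k^t]_+x_k^t+p_k^t\log(1+e^{-x_k^t})\bigr)\\
&=-d_k\bigl([p_k^t]_+x_k^t-p_k^t\log(1+e^{x_k^t})\bigr).
\end{align*}
This cancels $f_p^t-f_p^{t'}$. The last claim follows because $\phi^o=0$ and $f_p^t\geq0$.
\end{proof}

We put $\Lambda_i=0$ for $i\in J'$. The vector $\Lambda$ is a Lipschitz function of~$x$, and it tends to zero when all $x_j\rightarrow-\infty$.

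\subsection{First estimates}

\begin{proposition}
\label{prop:estimates}
Suppose $o$ has a reddening sequence. For all $q\in\tD$ and $x\in\Y^+$, the following hold.
\begin{enumerate}
\item $|E_q^1(x)-x-q|\leq\|\eps\|\,|\Lambda(x)|$.
\item The function $\ell_q$ is $K|q|$-Lipschitz for a constant $K$ independent of~$q$.
\item $\ell_q(x+\tau q)\leq\ell_q(x)$ for $\tau\geq0$.
\item $\ell_q(x)\geq\langle q,\zeta^t(x)\rangle$ for every seed~$t$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Choose $t$ with $q\in C_t$, and put $y=E_q^1(x)$. By Lemma~\ref{lem:chart} and Proposition~\ref{prop:doubling},
\[
y-x-q=\eps\bigl(\phi^t(y)-\phi^t(x)\bigr),\qquad 0\leq\phi^t(y)\leq\phi^t(x)\leq\Lambda(x).
\]

2. We have $0\leq f_q=-\langle q,\phi^t\rangle\leq|q||\Lambda|\leq K'|q|(1+|x|)$ for some constant~$K'$. A convex function satisfying these bounds is $K'|q|$-Lipschitz.

3. For $\tau\geq0$, the function $f_q=-\langle q,\phi^t\rangle$ is at most $|q||\Lambda(x)|$ at~$E_q^\tau(x)$. By parts 1 and~2, the convex function $\tau\mapsto f_q(x+\tau q)$ is bounded for $\tau\geq0$, so it is nonincreasing. The linear part of $\ell_q$ is constant along this line because $\langle q,\eps^{-1}q\rangle=0$.

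4. Now let $t$ be arbitrary. The function
\[
\ell_q-\langle q,\zeta^t\rangle=f_q+\langle q,\phi^t\rangle
\]
can be written as $h(z^t)$, where $h:\R^{2n}\rightarrow\R$ is convex and Lipschitz. Fix $z\in\R^{2n}$, let $u=(-1,\dots,-1)$, and let $y_\tau$ be the point with base coordinates $z+\tau u$. As $\tau\rightarrow\infty$, both $f_q(y_\tau)$ and $\Lambda(y_\tau)$ tend to zero, and hence so does $\phi^t(y_\tau)$. Thus $h(z^t(y_\tau))\rightarrow0$ and $z^t(y_\tau)-(z+\tau u)\rightarrow0$. It follows that $h(z+\tau u)\rightarrow0$. A convex function of $\tau$ with a finite limit at $+\infty$ is nonincreasing, so $h(z)\geq0$.
\end{proof}

By part~4, we have $\ell_q=\max_t\langle q,\zeta^t\rangle$ for $q\in\tD$. Consequently,
\begin{equation}
\label{eq:lipq}
|\ell_q-\ell_{q'}|\leq|q-q'|\,(|a|+|\Lambda|).
\end{equation}
Therefore $\ell_q$ extends by continuity to all $q$ in the closure of~$\tD$. The extended functions are convex in every chart, and they satisfy \eqref{eq:lipq} and parts 2--4 of Proposition~\ref{prop:estimates}.

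\section{Comparison of lengths}
\label{sec:comparison}

Throughout this section, we assume that $\Delta$ is dense. By Lemma~\ref{lem:red}, the results of Section~\ref{sec:lengths} apply, and $\ell_q$ is defined for every $q\in\Y_L$.

\subsection{Absence of domination}

\begin{proposition}
\label{prop:nodom}
If $\ell_q(y)\leq\ell_q(x)$ for all $q\in\tD$, then $y=x$.
\end{proposition}

\begin{proof}
Consider the graph on $J$ in which $i$ and $j$ are adjacent when $\eps_{ij}\neq0$. The spaces and length functions decompose over its connected components, so we may assume that it is connected. Fix $x$, and define
\[
D=\{y\in\Y^+:\ell_q(y)\leq\ell_q(x)\text{ for all $q\in\Y_L$}\}.
\]
By continuity, it is equivalent to impose these inequalities for $q\in\tD$. The set $D$ is convex in every chart. For $j\in J'$ we have $\ell_{\pm e_j}=\pm d_ja_j$, so $D$ lies in the affine space $\mathcal{F}$ on which the frozen $a_j$ take the same values as at~$x$. The $a_j$ with $j\in J$ are coordinates on~$\mathcal{F}$. Suppose for a contradiction that $D\neq\{x\}$.

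\begin{step}[1]
The set $D$ has nonempty interior in $\mathcal{F}$.
\end{step}

Let $J_0$ be the set of $k\in J$ for which the coordinate $x_k$ is not constant on~$D$. If $J_0$ were empty, then every $f_q$ would be constant on~$D$. Each $y\in D$ would then satisfy $\langle q,a(y)-a(x)\rangle\leq0$ for all~$q$, which forces $y=x$. So $J_0$ is nonempty.

Let $k\in J_0$, and choose two points of $D$ with different values of~$x_k$. Form their midpoint in the base chart, and also in the chart obtained by mutation at~$k$. Both midpoints lie in~$D$, and they have the same coordinates $a_j$ for $j\neq k$. By~\eqref{eq:amut} and the strict convexity of $\log(1+e^{x_k})$, they have different coordinates~$a_k$. Thus $D$ contains a segment in the direction $\partial/\partial a_k$.

Along this segment, $x_j$ is nonconstant whenever $\eps_{jk}\neq0$. By connectedness, $J_0=J$. Hence the convex set $D$ contains segments in all coordinate directions of~$\mathcal{F}$.

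\begin{step}[2]
Some length function $\ell_w$, with $w_j\neq0$ for some $j\in J$, is constant on $D$.
\end{step}

Choose an interior point $y$ of $D$ such that $w=x-y$ has a nonzero entry indexed by~$J$. Regard $w$ as a point of $\Y_L$ using the base chart. Since $\Delta$ is dense, Proposition~\ref{prop:estimates}(3) applies to~$w$ and gives
\[
\ell_w(x)=\ell_w(y+w)\leq\ell_w(y).
\]
On the other hand, $\ell_w\leq\ell_w(x)$ on~$D$. So the convex function $\ell_w$ attains its maximum over $D$ at an interior point, and it is constant on~$D$.

\begin{step}[3]
A volume argument.
\end{step}

Let $U\subseteq D$ be a closed ball in~$\mathcal{F}$, and choose $q_m\in C_{t_m}$ converging to~$w$. By~\eqref{eq:amut}, each mutation preserves Lebesgue measure on~$\mathcal{F}$. The linear map $a^t\mapsto\zeta^t$ has determinant $\pm1$ and fixes the frozen coordinates. Hence $\zeta^{t_m}$ restricts to a measure-preserving diffeomorphism from $\mathcal{F}$ onto an affine space with coordinates $\zeta_j$ ($j\in J$).

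The sets $\zeta^{t_m}(U)$ therefore have the same positive volume. By Proposition~\ref{prop:doubling}, they lie in a fixed bounded set. The functions $\langle q_m,\zeta^{t_m}\rangle=\ell_{q_m}$ converge uniformly on $U$ to a constant, and the vectors $(q_{m,j})_{j\in J}$ have a nonzero limit. So these sets lie in slabs whose widths tend to zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Represent the given point of $\D^+$ by a pair $y,y^\circ$. By~\eqref{eq:pairing}, we have $\ell_q(y)\leq\ell_q(y^\circ)$ for all $q\in\tD$. Hence $y=y^\circ$, and all $B$-coordinates equal~$1$.
\end{proof}

\subsection{Uniform control of the charts}

We now view each $z^t$ as a diffeomorphism of $\R^{2n}$, and we write $\chi^t$ for its inverse.

\begin{proposition}
\label{prop:bilip}
On any compact set $\mathcal{K}\subseteq\Y^+$, the derivatives $Dz^t$ and their inverses are bounded independently of~$t$.
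\end{proposition}

\begin{proof}
Let $\mathcal{K}'$ be the closed $1$-neighborhood of~$\mathcal{K}$.

\begin{step}[1]
Straight lines in any chart have bounded curvature in the base chart.
\end{step}

Let $v$ be a nonzero tangent vector at a point~$y$. If $d\ell_p(v)\geq0$ for all $p\in\tD$, then convexity gives $\ell_p(y+v)\geq\ell_p(y)$ for all such~$p$, contrary to Proposition~\ref{prop:nodom}. So $d\ell_p(v)<0$ for some $p\in\tD$. By compactness, there are a finite set $P\subseteq\tD$ and a constant $c>0$ such that
\[
\min_{p\in P}d\ell_p(v)\leq-c|v|
\]
for all tangent vectors $v$ at points of~$\mathcal{K}'$.

Now let $\gamma(\tau)=\chi^t(z+\tau u)$ be a straight line in the chart~$z^t$. Since $\ell_p\circ\gamma$ is convex, we have
\[
0\leq d\ell_p(\ddot\gamma)+D^2\ell_p(\dot\gamma,\dot\gamma),
\]
where the derivatives are computed in the base chart. The Hessians of the finitely many functions $\ell_p$ with $p\in P$ are bounded on~$\mathcal{K}'$. Taking $v=\ddot\gamma$ above, we get
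\[
|\ddot\gamma|\leq M|\dot\gamma|^2\quad\text{whenever $\gamma\in\mathcal{K}'$},
\]
for a constant $M\geq1$ that depends only on~$\mathcal{K}$.

\begin{step}[2]
The bound on the derivatives.
\end{step}

Suppose $\gamma(0)\in\mathcal{K}$ and $|u|=1$, and put $\sigma=|\dot\gamma(0)|$. While $\gamma$ stays in $\mathcal{K}'$, the function $1/|\dot\gamma|$ is $M$-Lipschitz. Therefore, up to the time $\tau_0=1/(2M\sigma)$, the speed is at most $2\sigma$ and $\gamma$ does stay in~$\mathcal{K}'$. It follows that
\[
\tau_0=|z^t(\gamma(\tau_0))-z^t(\gamma(0))|\leq\operatorname{diam}z^t(\mathcal{K}').
\]
By Proposition~\ref{prop:doubling}, the right side is bounded independently of~$t$. Hence $\sigma=|(Dz^t)^{-1}u|$ has a uniform positive lower bound, which says that $Dz^t$ is uniformly bounded. Since $\det Dz^t=\pm1$, so is its inverse.
\end{proof}

\begin{proposition}
\label{prop:analytic}
For every $q\in\Y_L$, the function $\ell_q$ is real analytic. If $q_m\rightarrow q$, then $\ell_{q_m}\rightarrow\ell_q$ locally uniformly with all derivatives.
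\end{proposition}

\begin{proof}
Fix $x\in\Y^+$. In this proof, all radii and bounds are independent of~$t$. By Proposition~\ref{prop:bilip}, there is a ball $B$ of fixed radius about $z^t(x)$ which $\chi^t$ maps into the unit ball about~$x$. By Proposition~\ref{prop:doubling}, the functions $G_i=\exp(\phi_i^t\circ\chi^t)$ are bounded on~$B$, and they are at least~$1$ there.

Each $G_i$ is a finite sum of exponentials of real linear forms, with positive coefficients. So it is entire and satisfies $|G_i(z)|\leq G_i(\operatorname{Re}z)$. By Cauchy's estimates, $G_i$ stays within $1/2$ of its value at $z^t(x)$ on a complex ball of fixed radius. Hence
\[
\chi^t(z)=z+\eps\,(\log G_i(z))_i
\]
is holomorphic and bounded on this ball. Its derivative at the center has a bounded inverse. By the inverse function theorem, $z^t$ extends to a bounded holomorphic map on a complex ball of fixed radius about~$x$.

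For $q\in C_t$ we have $\ell_q=\langle q,\eps^{-1}z^t\rangle$. So the functions $\ell_q$ with $q\in\tD$ extend holomorphically to this ball, where they are bounded by a constant times~$|q|$. Both claims now follow from Montel's theorem, since~\eqref{eq:lipq} determines the limits at real points.
\end{proof}

\section{The earthquake theorem}
\label{sec:earthquake}

\subsection{Construction of the flows}

We continue to assume that $\Delta$ is dense. For any $q\in\Y_L$, put $f_q=\ell_q-\langle q,a\rangle$ and
\begin{equation}
\label{eq:field}
V_q=-\eps\nabla\ell_q=q-\eps\nabla f_q.
\end{equation}
This vector field is real analytic by Proposition~\ref{prop:analytic} and bounded by Proposition~\ref{prop:estimates}(2). So it has a complete real analytic flow~$E_q^\tau$, which preserves~$\ell_q$. By Proposition~\ref{prop:analytic}, the point $E_q^\tau(x)$ depends continuously on $(\tau,x,q)$.

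The following properties hold for $q\in\tD$, and so they hold for all $q$ by continuity.
\begin{enumerate}
\item[(a)] $E_q^\tau=E^1_{\tau q}$ and $|E_q^\tau(x)-x-\tau q|\leq\|\eps\|\,|\Lambda(x)|$ for $\tau\geq0$.
\item[(b)] For every $p\in\Y_L$, the function $\tau\mapsto\ell_p(E_q^\tau(x))$ is convex on~$\R$.
\item[(c)] The function $f_q(x)$ depends only on the entries of $q$ and $x$ indexed by~$J$.
\end{enumerate}
By (c) and~\eqref{eq:field}, the flow descends to~$\X^+$. Moreover, if $w$ is a vector supported on~$J'$, then
\begin{equation}
\label{eq:frozen}
E^1_{q+w}(x)=E^1_q(x)+w.
\end{equation}

\subsection{Uniqueness of the lamination}

\begin{proposition}
\label{prop:injective}
If $E_q^1(x)=E_{q'}^1(x)$, then $q=q'$.
\end{proposition}

\begin{proof}
We will show that the two flows commute and then compare them for large times.

\begin{step}[1]
The function $\ell_{q'}$ is constant along the orbit $E_q^\tau(x)$.
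\end{step}

Put $h(\tau)=\ell_{q'}(E_q^\tau(x))$. The flow of $q'$ preserves $\ell_{q'}$, so our hypothesis gives $h(1)=h(0)$. Since $h$ is convex, we have $V_q\ell_{q'}(x)=h'(0)\leq0$. By symmetry, $V_{q'}\ell_q(x)\leq0$. These two numbers are opposite because the Poisson bracket is antisymmetric. Hence $h'(0)=0$. By convexity $h$ is constant on $[0,1]$, and by analyticity it is constant on~$\R$.

\begin{step}[2]
The flows commute.
\end{step}

Choose $q_m\in C_{t_m}$ converging to~$q$. Given a point $y$, define $y_m$ by
\[
z^{t_m}(y_m)=2z^{t_m}(y)-z^{t_m}(x).
\]
By Proposition~\ref{prop:bilip}, the sequence $y_m$ is bounded if $y$ is close enough to~$x$. In the chart $z^{t_m}$, the flow of $q_m$ is a translation, so $E_{q_m}^\tau(y)$ is the midpoint of $E_{q_m}^{2\tau}(x)$ and~$y_m$. Since $\ell_{q'}$ is convex in this chart,
\[
\ell_{q'}(E_{q_m}^\tau(y))\leq\tfrac12\ell_{q'}(E_{q_m}^{2\tau}(x))+\tfrac12\ell_{q'}(y_m).
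\]
Let $m\rightarrow\infty$ and apply Step~1. We find that the convex function $\tau\mapsto\ell_{q'}(E_q^\tau(y))$ is bounded above on~$\R$, so it is constant. Thus $\{\ell_q,\ell_{q'}\}$ vanishes near~$x$, and by analyticity it vanishes everywhere. Hence the flows commute.

\begin{step}[3]
Proof that $q=q'$.
\end{step}

By Step~2 and induction, $E_q^k(x)=E_{q'}^k(x)$ for every positive integer~$k$. Property~(a) then gives $k|q-q'|\leq2\|\eps\|\,|\Lambda(x)|$ for all~$k$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\Delta$ is dense. The time one maps $E_q^1$ descend to a continuous map $E:\X^+\times\X_L\rightarrow\X^+$ extending~$\pre$. This extension is unique by density. In particular, it is independent of the base seed and is $\Gamma$-equivariant.

The flows preserve the Poisson bracket on $\Y^+$, and the projection to $\X^+$ is Poisson. This proves part~2. Part~3 follows from~(a), because any seed can serve as the base seed and the tropical compactification is the radial compactification in any chart.

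The map $E(x,\cdot)$ is continuous and lies at bounded distance from the identity of~$\R^n$. So it is proper, and it is surjective by Brouwer's fixed point theorem. Suppose that $E(x,q)=E(x,q')$, and lift $x$, $q$, and $q'$ to $\Y^+$ and~$\Y_L$. The points $E_q^1(x)$ and $E^1_{q'}(x)$ differ by a vector supported on~$J'$. By~\eqref{eq:frozen}, we can change the lift of $q'$ so that they are equal. Proposition~\ref{prop:injective} now gives $q=q'$. Thus $E(x,\cdot)$ is a proper continuous bijection, and hence a homeomorphism.

Conversely, suppose the class satisfies the earthquake theorem. Then $\overline{\Delta}$ is a closed subset of $\R^n$ homeomorphic to~$\R^n$. By invariance of domain it is also open, so it is all of~$\X_L$.
\end{proof}

\section{Obstructions}
\label{sec:obstructions}

\subsection{Classes with a reddening sequence}

When a reddening sequence exists, the earthquake theorem can fail only in a strong way. By~\cite{GS}, such sequences exist for the higher Teichm\"uller spaces of $PGL_m$ on most decorated surfaces.

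\begin{proposition}
Suppose some seed has a reddening sequence and $\Delta$ is not dense. Then for every $x\in\X^+$, the complement of $\pre(x,\Delta)$ contains arbitrarily large balls in the chart of this seed.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:estimates}(1), the image lies within a bounded distance of~$\Delta$. The complement of $\overline{\Delta}$ is a nonempty open cone, so it contains arbitrarily large balls.
\end{proof}

\subsection{The classification}

The next statement is known for quivers~\cite{PY}. Our estimates give a short proof in general.

\begin{proposition}
\label{prop:necessary}
If $\Delta$ is dense, then $|\eps^s_{ij}\eps^s_{ji}|\leq4$ for every seed $s$ and all $i,j\in J$. In particular, the class has finite mutation type.
\end{proposition}

\begin{proof}
Take $s$ as the base seed, and suppose $\eps_{ji}=-b<0$. Let $t$ be obtained by mutating at $i$ and then at~$j$. A point $q\in C_t$ has $q_i\leq0$ and $q_j\leq0$, and~\eqref{eq:fmut} gives
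\[
f_q=-d_iq_i\log(1+e^{x_i})-d_jq_j\log\bigl(1+e^{x_j}(1+e^{x_i})^b\bigr).
\]
The right side is linear in~$q$, so it equals $-\langle q,\phi^t\rangle$ for all~$q$. By Proposition~\ref{prop:estimates}(4), it is a lower bound for $f_q$ for every $q\in\Y_L$. If $q_i>0>q_j$, then evaluating at $x=\tau q$ gives
\[
f_q(\tau q)\geq\tau\bigl(d_jb\,q_i|q_j|-d_iq_i^2-d_jq_j^2\bigr)-d_iq_i\log2\qquad(\tau\geq0).
\]
The left side is bounded above by Proposition~\ref{prop:estimates}(3). Hence the expression in parentheses is nonpositive for all such~$q$, which means that $d_j^2b^2\leq4d_id_j$. Since $\eps_{ij}=d_jb/d_i$, this is the desired inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
In affine type, the complement of the $\mathbf{g}$-vector fan has codimension one~\cite{RS}, so $\Delta$ is dense. By Proposition~\ref{prop:necessary}, it is not dense in infinite mutation type or for a Kronecker quiver with three or more arrows.

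Let $Q$ be any other connected quiver of finite mutation type which is not mutation equivalent to $X_6$ or~$X_7$. By~\cite{Yur,PY}, its $\mathbf{g}$-vector fan is dense unless $Q$ comes from a closed surface with exactly one puncture, in which case the closure of the fan is a half-space. The corollary now follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{The Somos-4 quiver}

The Somos-4 quiver~\cite{FM} has exchange matrix
\[
\eps=\begin{pmatrix}0&1&-2&1\\-1&0&3&-2\\2&-3&0&1\\-1&2&-1&0\end{pmatrix}.
\]
Mutation at~$1$, followed by a cyclic relabeling, preserves this matrix and defines an element $\psi\in\Gamma$. It acts on $\X^+$ by
\[
\psi(x)=\bigl(x_2+\lambda(x_1),\;x_3+2x_1-2\lambda(x_1),\;x_4+\lambda(x_1),\;-x_1\bigr),
\]
where $\lambda(c)=\log(1+e^c)$. It acts on $\X_L$ by the same formula with $\lambda(c)=[c]_+$. The tropical orbit of period eight used below is familiar from the study of the Somos-4 recurrence~\cite{FH}.

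\begin{proof}[Proof of Theorem~\ref{thm:somos}]
The point $x_0=(0,-\log2,\log2,0)$ is fixed by~$\psi$. The derivative $A=D\psi(x_0)$ has characteristic polynomial
\[
(\mu-1)^2\bigl(\mu^2+\tfrac32\mu+1\bigr).
\]
The roots of the second factor are not algebraic integers, so they are not roots of unity. Hence $1+A+\dots+A^7$ is invertible. For $y$ near $x_0$, we have
\[
\psi^8(y)-y=\sum_{k=0}^7\bigl(\psi^k(\psi(y))-\psi^k(y)\bigr)=\bigl(1+A+\dots+A^7+o(1)\bigr)(\psi(y)-y).
\]
So every fixed point of $\psi^8$ sufficiently close to $x_0$ is fixed by~$\psi$.

On the other hand, the tropical point $q=(0,1,-2,1)$ has period eight. Its successive images are
\begin{gather*}
(1,-2,1,0),\quad(-1,1,1,-1),\quad(1,-1,-1,1),\quad(0,-1,2,-1),\\
(-1,2,-1,0),\quad(2,-3,0,1),\quad(-1,0,3,-2),\quad(0,1,-2,1).
\end{gather*}
The point $\tau q$ has the same period for every $\tau>0$. Suppose $E$ were a map as in the theorem, and put $y_\tau=E(x_0,\tau q)$. By equivariance, $\psi^8(y_\tau)=y_\tau$. By injectivity, $\psi(y_\tau)\neq y_\tau$. By continuity, $y_\tau\rightarrow x_0$ as $\tau\rightarrow0$. This is a contradiction.
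\end{proof}

\begin{thebibliography}{99}

\bibitem{All} D.G.L. Allegretti, Laminations from the symplectic double, \emph{Geom. Dedicata} 199 (2019).

\bibitem{AIK} T. Asaka, T. Ishibashi, and S. Kano, Earthquake theorem for cluster algebras of finite type, arXiv:2206.15226.

\bibitem{BKS} F. Bonsante, K. Krasnov, and J.-M. Schlenker, Multi-black holes and earthquakes on Riemann surfaces with boundaries, \emph{Int. Math. Res. Not.} (2011).

\bibitem{ensembles} V.V. Fock and A.B. Goncharov, Cluster ensembles, quantization and the dilogarithm, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).

\bibitem{dilog} V.V. Fock and A.B. Goncharov, The quantum dilogarithm and representations of quantum cluster varieties, \emph{Invent. Math.} 175 (2009).

\bibitem{infinity} V.V. Fock and A.B. Goncharov, Cluster Poisson varieties at infinity, \emph{Selecta Math.} 22 (2016).

\bibitem{FZIV} S. Fomin and A. Zelevinsky, Cluster algebras IV: Coefficients, \emph{Compos. Math.} 143 (2007).

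\bibitem{FH} A.P. Fordy and A. Hone, Discrete integrable systems and Poisson algebras from cluster maps, \emph{Comm. Math. Phys.} 325 (2014).

\bibitem{FM} A.P. Fordy and B.R. Marsh, Cluster mutation-periodic quivers and associated Laurent sequences, \emph{J. Algebraic Combin.} 34 (2011).

\bibitem{GS} A. Goncharov and L. Shen, Donaldson--Thomas transformations of moduli spaces of $G$-local systems, \emph{Adv. Math.} 327 (2018).

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel, and M. Kontsevich, Canonical bases for cluster algebras, \emph{J. Amer. Math. Soc.} 31 (2018).

\bibitem{Ish} T. Ishibashi, Fixed point theorem for cluster modular groups, arXiv:2603.14338.

\bibitem{K83} S.P. Kerckhoff, The Nielsen realization problem, \emph{Ann. of Math.} 117 (1983).

\bibitem{K85} S.P. Kerckhoff, Earthquakes are analytic, \emph{Comment. Math. Helv.} 60 (1985).

\bibitem{NZ} T. Nakanishi and A. Zelevinsky, On tropical dualities in cluster algebras, \emph{Contemp. Math.} 565 (2012).

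\bibitem{PY} P.-G. Plamondon and T. Yurikusa, Tame algebras have dense $\mathbf{g}$-vector fans, with an appendix by B. Keller, \emph{Int. Math. Res. Not.} (2023).

\bibitem{RS} N. Reading and D.E. Speyer, Cambrian frameworks for cluster algebras of affine type, \emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem{Th86} W.P. Thurston, Earthquakes in two-dimensional hyperbolic geometry, in \emph{Low-dimensional topology and Kleinian groups}, London Math. Soc. Lecture Note Ser. 112 (1986).

\bibitem{Th98} W.P. Thurston, Minimal stretch maps between hyperbolic surfaces, arXiv:math/9801039.

\bibitem{Wol} S. Wolpert, On the symplectic geometry of deformations of a hyperbolic surface, \emph{Ann. of Math.} 117 (1983).

\bibitem{Yur} T. Yurikusa, Density of $g$-vector cones from triangulated surfaces, \emph{Int. Math. Res. Not.} (2020).

\end{thebibliography}

\end{document}
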